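\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lra}{\longrightarrow}

\newtheorem*{nthm}{Theorem}
\newtheorem*{nlem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title[$\bfH P^2$-bundles from quaternionic line bundles]{$\bfH P^2$-bundles with nonzero $\hat{A}$-genus from quaternionic line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krannich, Kupers, and Randal-Williams proved that the total space of a smooth $\bfH P^2$-bundle over $S^4$ can have nonzero $\hat{A}$-genus. We give a shorter proof, in which such a bundle is obtained by capping off the disc bundle of a quaternionic line bundle over $S^4\times S^4$.
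\end{abstract}

\maketitle

By an argument of Hitchin \cite{Hitchin}, bundles of spin manifolds over spheres whose total space has nonzero $\hat{A}$-genus detect homotopy classes in spaces of positively curved metrics on the fibre. Hanke--Schick--Steimle \cite{HSS} found such bundles with unspecified fibres, and Krannich--Kupers--Randal-Williams \cite{KKRW} found one with fibre $\bfH P^2$, deducing that $\pi_3$ of the space of metrics of positive sectional curvature on $\bfH P^2$ is rationally nontrivial. They first produce a block bundle from the surgery exact sequence, and then replace a multiple of it by a fibre bundle using Morlet's lemma of disjunction. The later generalisations in \cite{Frenck,MandalSarkar} also go through block bundles. We prove their theorem by constructing the fibre bundle directly.

\begin{nthm}[Krannich--Kupers--Randal-Williams]
Some smooth oriented fibre bundle $E\to S^4$ with fibre $\bfH P^2$ satisfies $\hat{A}(E)\neq0$.
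\end{nthm}

\begin{nrem}
The bundle below automatically has a section with trivial normal bundle (Remark~\ref{rem:section}), and the construction works for all $\bfH P^n$ with $n\ge2$ (Remark~\ref{rem:HPn}).
\end{nrem}

Besides textbook material, we use one result: Randal-Williams \cite[Theorem 4.1]{RW} showed that $\pi_i(\BDiff_\partial(D^{2d}))\otimes\bfQ=0$ for $1\le i\le 2d-5$, where $\Diff_\partial$ denotes the diffeomorphisms fixing the boundary pointwise. The case we need is
\begin{equation}\label{equ:disc}
\pi_2(\Diff_\partial(D^8))\otimes\bfQ=0.
\end{equation}
This is a deep fact, whose own proof involves block diffeomorphisms and disjunction, and it is quoted in \cite{KKRW} too. What we remove is the machinery used there on top of it: block bundles, Morlet's lemma, the finiteness of the groups of homotopy spheres, the $h$-cobordism theorem, the surgery exact sequence, and the calculation of normal invariants by $K$-theory. In our proof \eqref{equ:disc} serves only to make the bundle smooth. A topological bundle with nonzero $\hat A$-genus is obtained without it (Remark~\ref{rem:order}).

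The construction is a version in families of the way Eells--Kuiper \cite{EK} build manifolds resembling projective planes, and the use of the signature theorem to find the top Pontrjagin number goes back to Milnor \cite{Milnor}. Capping off a family of boundary spheres by means of \cite{RW} is taken from Frenck--Reinhold \cite[Lemma 2.2]{FR}, who apply it to plumbings to get $S^p\times S^q$-bundles over products of two spheres. Quaternionic line bundles over $S^4\times\bfH P^{n-1}$ clutched as below also occur in work of Galaz-Garc\'ia on exotic spheres \cite[Definition 3.9]{GG}. Our contribution is the observation that capping off these line bundles proves the Theorem.

\subsection*{Proof of the Theorem}

We orient a quaternionic line bundle $V$ so that its Euler class is $e(V)=-c_2(V)$. As $V$ has complex rank $2$ and $c_1(V)=0$, we then have
\begin{equation}\label{equ:pV}
p_1(V)=2e(V)\quad\text{and}\quad p_2(V)=e(V)^2.
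\end{equation}
Write points of $\bfH P^2$ as $[v:w]$ with $v\in\bfH^2$ and $w\in\bfH$, up to right multiplication by scalars. The projection $[v:w]\mapsto[v]$ makes the complement of $[0:1]$ into a quaternionic line bundle $\gamma$ over $\bfH P^1=S^4$, with scalars acting on $w$ from the left and with norm $|w|/|v|$. Thus
\[
\bfH P^2=D(\gamma)\cup_{S^7}D^8,\quad\text{where }D^8=\{[v:1]\mid |v|\le1\}.
\]
Since $S(\gamma)=S^7$, the class $e(\gamma)$ generates $H^4(S^4;\bfZ)$. We denote its pullbacks along the first and second projection of $X=S^4\times S^4$ by $u$ and $z$, and orient $X$ so that $\int_Xuz=1$.

\begin{nlem}
There are an integer $k\neq0$ and a quaternionic line bundle $V\to X$ such that
\begin{enumerate}
\item[(i)] $V$ restricts to $\gamma$ on $\{*\}\times S^4$ and has Euler class $z+ku$,
\item[(ii)] the $S^7$-bundle $S(V)\to X\xrightarrow{\mathrm{pr}_1}S^4$ is the boundary of a smooth $D^8$-bundle $\Delta\to S^4$, by an identification which over $*$ is the standard one $S(\gamma)=\partial D^8$.
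\end{enumerate}
\end{nlem}

\begin{proof}
Let $g\in\pi_4(\BSp(1))$ classify $\gamma$. The map $(12g,g)\colon S^4\vee S^4\to\BSp(1)$ extends over $X$, because the obstruction is the Whitehead product $12[g,g]\in\pi_7(\BSp(1))\cong\pi_6(S^3)\cong\bfZ/12$. This gives a bundle satisfying (i) with $k=12$.

On the product of either hemisphere of the first factor with $S^4$, this bundle is pulled back from $\gamma$. It is therefore obtained by clutching along a class $\alpha\in\pi_3(\cG)$, where $\cG$ is the group of smooth $\bfH$-linear isometries of $\gamma$ covering the identity. Evaluation at a point is a homomorphism $\cG\to\Sp(1)$, so clutching along $N\alpha$ gives a bundle satisfying (i) with $k=12N$.

The action of $\cG$ on $S(\gamma)$ sends $\alpha$ to a class $\bar\alpha\in\pi_3(\Diff(S^7))$. Restricting diffeomorphisms to the boundary is a fibration by isotopy extension, so there is an exact sequence
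\[
\pi_3(\Diff(D^8))\lra\pi_3(\Diff(S^7))\overset{\partial}{\lra}\pi_2(\Diff_\partial(D^8)).
\]
By \eqref{equ:disc}, there is an $N>0$ for which $N\bar\alpha$ lifts to $\pi_3(\Diff(D^8))$. Define $V$ by clutching along $N\alpha$, and $\Delta$ by clutching along this lift.
\end{proof}

Gluing along fibrewise collars, we obtain a smooth fibre bundle
\[
E=D(V)\cup_{S(V)}\Delta\lra S^4
\]
with fibre $D(\gamma)\cup_{S^7}D^8=\bfH P^2$, which is orientable as $S^4$ is simply connected. The total space contains $X$ with normal bundle $V$, and we orient it accordingly. It remains to compute $\hat{A}(E)$, for which we use rational cohomology and write $p_i=p_i(TE)$ and $e=z+ku$.

Let $x\in H^4(E)$ be Poincar\'e dual to $X$, so that $x|_X=e$ and $\int_Ex\cdot c=\int_Xc|_X$ for all $c\in H^8(E)$. Since $TX$ is stably trivial, \eqref{equ:pV} gives $p_1|_X=2e$ and $p_2|_X=e^2$. The restriction $H^4(E)\to H^4(X)$ is injective, because $\Delta\simeq S^4$ implies $H^4(E,X)\cong H^4(\Delta,\partial\Delta)\cong H_8(\Delta)=0$. Hence $p_1=2x$, and
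\[
\textstyle\int_Ep_1^3=8\int_Xe^2=16k,\qquad\int_Ep_1p_2=2\int_Xe^2=4k.
\]
Base and fibre have cohomology only in degrees divisible by $4$, so $H^6(E)=0$ and $E$ has signature zero. The signature theorem \cite{HirzebruchBook} thus reads
\[
\textstyle0=\int_E(62p_3-13p_1p_2+2p_1^3)=62\int_Ep_3-20k,
\]
and we conclude that
\[
\hat{A}(E)=\int_E\frac{-16p_3+44p_1p_2-31p_1^3}{967680}=\frac{-\frac{160}{31}+176-496}{967680}\cdot k=-\frac{k}{2976}\neq0.
\]
This proves the Theorem.\qed

\begin{rem}\label{rem:section}
The interior of $\Delta$ has contractible fibres, so it admits a smooth section $s$. This section misses $X$, so $s^*p_1=2s^*x=0$. As $TS^4$ is stably trivial and $p_1$ is injective on $\pi_4(\BSO(8))\cong\bfZ$, the normal bundle of $s$ is trivial. This recovers \cite[Remark 2]{KKRW}.
\end{rem}

\begin{rem}\label{rem:order}
If we take $k=12$ and let $\Delta$ be the fibrewise cone on $S(V)$, then we get a topological $\bfH P^2$-bundle without appealing to \eqref{equ:disc}. The same calculation with topological rational Pontrjagin classes shows that its total space has $\hat{A}$-genus $-1/248$. To get a smooth bundle one does have to pass to a multiple: a smooth $E$ is a $12$-dimensional spin manifold, so $\hat{A}(E)=-N/248$ is an even integer. The order of $\partial\bar\alpha\in\pi_2(\Diff_\partial(D^8))$ is therefore divisible by $496$.
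\end{rem}

\begin{rem}\label{rem:HPn}
The construction also gives $\bfH P^n$-bundles over $S^4$ with $\hat A(E)\neq0$ for $n\ge3$, whose existence is due to \cite[Remark 3]{KKRW} for even $n$ and to \cite{Frenck} in general. Take $\gamma$ to be the normal bundle of $\bfH P^{n-1}\subset\bfH P^n$ and $X=S^4\times\bfH P^{n-1}$. The groups $\pi_{4j+2}(S^3)$ are finite, so induction over the cells of $\bfH P^{n-1}$ shows that the kernel of $\cG\to\Sp(1)$ has finite $\pi_2$. Hence $\pi_3(\cG)\to\pi_3(\Sp(1))$ is nonzero, and applying \cite{RW} to $D^{4n}$ yields $V$ and $E$ as before, with $k\neq0$.

Put $m=n+1$, regard $u$ as a class on $E$, and extend $z$ to $E$ as $x-ku$. The classes $z^j$ and $uz^j$ for $0\le j\le n$ form a basis of $H^*(E)$, with $\int_Euz^n=1$ and $\int_Ez^{m}=-k$, and the signature vanishes since $u^2=0$. Below the top degree, a class is determined by its restrictions to $X$ and to a fibre. By the formula $p(T\bfH P^n)=(1+z)^{2n+2}(1+4z)^{-1}$ of \cite{Hirzebruch}, the class $p(TE)$ thus agrees in these degrees with
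\[
q=(1+z)^{2n}(1+4z)^{-1}(1+z+ku)^2.
\]
If $K$ is the multiplicative sequence with characteristic series $y/f(y)$, then expanding in $u$ and setting $z=y^2$ gives
\[
\int_EK(q)=-k\cdot\operatorname{Res}_{y=0}\frac{f(2y)}{2y}\cdot\frac{f'(y)\,dy}{f(y)^{2m+1}}.
\]
The residue is the coefficient of $s^{2m}$ in $f(2y)/2y$, written as a series in $s=f(y)$. Call it $a_m$ for $f=\sinh$ and $l_m$ for $f=\tanh$. The polynomial $(4^m-2)4^m\hat{A}_m+L_m$ does not involve $p_m$, so
\[
(4^m-2)4^m\hat{A}(E)=-k\big((4^m-2)a_m+l_m\big).
\]

To see that this is nonzero we use an argument of Kaluza \cite{Kaluza}. Let $c_0=1,c_1,c_2,\dots$ be positive with increasing ratios $c_{j+1}/c_j$, and write $(\sum_j c_jt^j)^{-1}=1-\sum_{j\ge1}d_jt^j$. Then $d_1=c_1$ and
\[
\textstyle c_{i-1}d_i=\sum_{j=1}^{i-1}d_j(c_ic_{i-1-j}-c_{i-1}c_{i-j})\quad\text{for }i\ge2,
\]
so by induction all $d_i$ and all summands are nonnegative. For $c_j=1/(2j+1)$ and $t=s^2$ the reciprocal series is $s/\operatorname{artanh}s$. This is positive on $(0,1)$, so $\sum_j d_j\le1$. Dividing it by $1+s^2$ gives $\tanh(2y)/2y$, whence $|l_m|\le2$. For $c_j=\prod_{i=1}^j\frac{2i}{2i+1}$ and $t=-s^2$ the reciprocal series is $s\sqrt{1+s^2}/\operatorname{arsinh}s=\sinh(2y)/2y$, and the summand $j=1$ gives
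\[
(4^m-2)|a_m|\ge\frac{4(4^m-2)c_{m-2}}{3(4m^2-1)}.
\]
The right-hand side exceeds $2$ for $m=4$ and increases with $m$ from there, so $\hat{A}(E)\neq0$.
\end{rem}

\begin{thebibliography}{KKRW21}

\bibitem[EK62]{EK}
J.~Eells and N.~H.~Kuiper, \emph{Manifolds which are like projective planes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{14} (1962), 5--46.

\bibitem[Fre21]{Frenck}
G.~Frenck, \emph{Characteristic numbers of manifold bundles over spheres and positive curvature via block bundles}, with an appendix joint with J.~Reinhold, arXiv:2109.10306.

\bibitem[FR20]{FR}
G.~Frenck and J.~Reinhold, \emph{Bundles with non-multiplicative $\hat{A}$-genus and spaces of metrics with lower curvature bounds}, arXiv:2010.04588.

\bibitem[GG26]{GG}
F.~Galaz-Garc\'ia, \emph{Positive sectional curvature on exotic spheres in infinitely many dimensions}, arXiv:2610.31528.

\bibitem[HSS14]{HSS}
B.~Hanke, T.~Schick, and W.~Steimle, \emph{The space of metrics of positive scalar curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 335--367.

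\bibitem[Hir53]{Hirzebruch}
F.~Hirzebruch, \emph{\"Uber die quaternionalen projektiven R\"aume}, S.-B. Math.-Nat. Kl. Bayer. Akad. Wiss. (1953), 301--312.

\bibitem[Hir66]{HirzebruchBook}
F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, third ed., Springer, 1966.

\bibitem[Hit74]{Hitchin}
N.~Hitchin, \emph{Harmonic spinors}, Advances in Math. \textbf{14} (1974), 1--55.

\bibitem[Kal28]{Kaluza}
T.~Kaluza, \emph{\"Uber die Koeffizienten reziproker Potenzreihen}, Math. Z. \textbf{28} (1928), 161--170.

\bibitem[KKRW21]{KKRW}
M.~Krannich, A.~Kupers, and O.~Randal-Williams, \emph{An $\bfH P^2$-bundle over $S^4$ with nontrivial $\hat{A}$-genus}, C. R. Math. Acad. Sci. Paris \textbf{359} (2021), 149--154. Remarks are numbered as in arXiv:2007.15062.

\bibitem[MS26]{MandalSarkar}
S.~Mandal and A.~Sarkar, \emph{Relative smooth surgery structure sets of thickenings of the Cayley projective plane and applications}, arXiv:2607.20362.

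\bibitem[Mil56]{Milnor}
J.~Milnor, \emph{On manifolds homeomorphic to the $7$-sphere}, Ann. of Math. (2) \textbf{64} (1956), 399--405.

\bibitem[RW17]{RW}
O.~Randal-Williams, \emph{An upper bound for the pseudoisotopy stable range}, Math. Ann. \textbf{368} (2017), 1081--1094.

\end{thebibliography}

\end{document}
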